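# Exact scar-induced imbalance in staggered Rydberg ladders of arbitrary length

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerics on two-leg Rydberg ladders with staggered detuning $\Delta$ and at most 32 atoms have revealed a long-time imbalance, attributed to quantum many-body scars (QMBS). We construct imbalance-carrying QMBS of this model exactly, for every $\Delta$ and every even length $L$. One continuous family spans $L/2+1$ zero modes and is connected to the Néel state. A second matrix product state is connected to the Rydberg vacuum. We obtain their imbalances in closed form and show that they stay finite in the thermodynamic limit. On open ladders, the second state yields perfect revivals together with a permanent bulk imbalance. For the bare Néel state, we prove that the imbalance stays near its maximum at all times if $L\ll\Delta^2$, whereas its zero-mode part vanishes at least as fast as $L^{-1/2}$ at fixed $\Delta$. Finally, we exhibit $\Delta$-independent zero modes at every size, and their number matches the known counts for 20 and 24 atoms.

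**Introduction:–** The eigenstate thermalization hypothesis (ETH) [1] implies that a generic isolated system loses any spatial pattern not protected by a conservation law. A surviving imbalance is therefore a standard diagnostic of many-body localization [2]. In clean systems, ETH can fail through QMBS, the rare athermal eigenstates behind the revivals of Rydberg chains [3,4].

Pal, Sarkar, Sengupta and Sen [5] found that QMBS can also sustain an imbalance. Using exact diagonalization (ED) of staggered ladders with $N\le28$ atoms, they obtained nonzero infinite-time imbalances from the Néel and vacuum states. They traced the Néel imbalance to anomalous zero modes. They also counted zero modes that do not depend on $\Delta$, and asked whether these exist in the thermodynamic limit. None of these states was known analytically on long ladders. Later work on the model [6] is numerical or perturbative in $1/\Delta$. For the related zero-mode memory in XY ladders, survival at infinite size and time is likewise open [7].

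Exact QMBS are known in PXP models without detuning. They include matrix product states (MPS) on chains [8,9], valence-bond states in two dimensions [10], and paired states on many graphs, including ladders [11]. We borrow ideas from each and identify them where they are used.

In this Letter, we prove that scar-induced imbalance exists in the ladder of Ref. [5] at all sizes and all times, for every $\Delta>0$. No term is added to the Hamiltonian. We also show that the initial state matters: the zero-mode imbalance of the bare Néel state is a finite-size effect, while that of its exactly dressed versions is not. All derivations are in the Supplementary Information (SI).

**Model Hamiltonian:–** The ladder has $N=2L$ sites $(j,a)$, with $j=1,\dots,L$ and $a=1,2$. We take $L\ge4$ even, and periodic legs unless stated otherwise. Neighboring sites cannot both be excited. In units of the Rabi coupling,

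$$
H=-\sum_{j,a}\tilde\sigma^x_{j,a}-\Delta\sum_{j,a}(-1)^j\sigma^z_{j,a},\qquad \Delta\ge0. \tag{1}
$$

Here $\sigma^z=2n-1$, and $\tilde\sigma^x$ flips a site only when all its neighbors are empty. The state $|\mathbb Z_2\rangle$ has the sites with even $j+a$ excited, and $|{\rm vac}\rangle$ has none. The imbalances of Ref. [5] are

$$
\mathcal I^z_{\mathbb Z_2}=\frac1L\sum_{j,a}(-1)^{j+a}\sigma^z_{j,a},\quad
\mathcal I^x_{\mathbb Z_2}=\frac1L\sum_{j,a}(-1)^{a}\tilde\sigma^x_{j,a},\quad
\mathcal I^x_{\rm vac}=\frac1L\sum_{j,a}(-1)^{j}\tilde\sigma^x_{j,a}. \tag{2}
$$

Each has norm at most 2. The energy $E=0$ corresponds to infinite temperature, so ETH predicts that all three vanish there.

**Exact zero modes:–** Group the sites into $L$ parallel diagonal pairs, with pair $j$ made of $x_j=(j,1)$ and $y_j=(j+1,2)$. Write its states as $|n_{x_j}n_{y_j}\rangle$. For any complex $\eta$, define

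$$
|\varphi_j\rangle=\eta\,\big(|01\rangle-|10\rangle\big)-\big[1-2(-1)^j\Delta\eta\big]\,|11\rangle ,
$$

$$
|\Psi(\eta)\rangle=\sum_{\mathcal S}\ \bigotimes_{j\in \mathcal S}|\varphi_j\rangle\ \bigotimes_{j\notin \mathcal S}|00\rangle . \tag{3}
$$

The sum runs over subsets $\mathcal S$ of the ring that contain no two consecutive pairs. This hard-core gas is an MPS of bond dimension 2 in the pair basis. Our first result is

$$
H|\Psi(\eta)\rangle=0\qquad\text{for all }\eta,\ \Delta\text{ and even }L. \tag{4}
$$

Expanding in $\eta$ gives $L/2+1$ linearly independent zero modes. A multiplet arises from an MPS parameter in the same way in a different model [12].

Equation (4) does not rely on a symmetry of the spectrum. A version of it holds for arbitrary random detunings, provided they are opposite on $x_j$ and $y_j$.

The highest power of $\eta$ contains the plaquette product state

$$
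|\Phi\rangle=\bigotimes_{j\ \rm odd}\frac{|10\rangle-|01\rangle+2\Delta|11\rangle}{\sqrt{2+4\Delta^2}}\ \bigotimes_{j\ \rm even}|00\rangle , \tag{5}
$$

which is a zero mode by itself. Its factor is one of the single-plaquette eigenvectors listed in the supplement of Ref. [5]. At $\Delta=0$, $|\Phi\rangle$ is a valence-bond scar of the type found in Ref. [10]. As $\Delta\to\infty$, it tends to $|\mathbb Z_2\rangle$.

A second construction dresses the vacuum. Color each site $c=1$ or $2$ according to whether $j+a$ is even or odd. The plaquette formed by rungs $2k-1$ and $2k$ has seven states:

- $o$, with no excitation;
- $l_c$ or $r_c$, with one excitation of color $c$ on the left or right rung;
- $d_c$, with both sites of color $c$ excited.

On an auxiliary two-dimensional space, let $e_c=|c\rangle\langle c|$ and let $\tau$ be the Pauli matrix that exchanges the colors. Put

$$
\kappa=\sqrt{\Delta^2+\tfrac12},\qquad G=\Delta+\kappa\tau ,
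$$

$$
M^{o}=\kappa\tau G,\qquad M^{l_c}=e_cG,\qquad M^{r_c}=-Ge_c,\qquad M^{d_c}=-e_c . \tag{6}
$$

Then

$$
|V\rangle=\sum_{\{s\}}{\rm Tr}\big(M^{s_1}\cdots M^{s_{L/2}}\big)\,|s_1\cdots s_{L/2}\rangle,\qquad H|V\rangle=0 . \tag{7}
$$

The proof uses the block method of Refs. [8,9]. After normalization, $|V\rangle$ tends to $|{\rm vac}\rangle$ as $\Delta\to\infty$.

Both branches have anomalously large overlaps with these product states. At $\Delta=1$, the squared overlap of $|\Phi\rangle$ with $|\mathbb Z_2\rangle$ is $(2/3)^{L/2}$. That of the normalized $|V\rangle$ with $|{\rm vac}\rangle$ is at least $\frac14(0.547)^{L/2}$. For comparison, the inverse Hilbert space dimension scales as $(0.172)^{L/2}$.

**Behavior of imbalance:–** For the state $|\Phi\rangle$, at every $L$,

$$
\langle\mathcal I^z_{\mathbb Z_2}\rangle=\frac{1+4\Delta^2}{1+2\Delta^2},\qquad
\langle\mathcal I^x_{\mathbb Z_2}\rangle=\langle\mathcal I^x_{\rm vac}\rangle=\frac{2\Delta}{1+2\Delta^2}. \tag{8}
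$$

For $|\Psi(\eta)\rangle$ with real $\eta$, define

$$
R=\sqrt{5+8\eta^2(1+10\Delta^2)},\qquad \lambda=\tfrac12\big[3+4\eta^2(1+2\Delta^2)+R\big].
$$

As $L\to\infty$,

$$
\langle\mathcal I^z_{\mathbb Z_2}\rangle=\frac{16\Delta\eta}{R}\Big(1-\frac{\eta^2}{\lambda}\Big),\quad
\langle\mathcal I^x_{\mathbb Z_2}\rangle=\frac{4\eta\,(R+1+8\Delta^2\eta^2)}{\lambda R},\quad
\langle\mathcal I^x_{\rm vac}\rangle=\frac{4\Delta\eta^2(R+9)}{\lambda R}. \tag{9}
$$

All three are positive when $\Delta,\eta>0$, and vanish at $\eta=0$. The infinite ladder therefore has a continuum of stationary imbalances at a single energy.

The state $|V\rangle$ is symmetric under exchange of the legs, so it carries only the third imbalance. As $L\to\infty$,

$$
\langle\mathcal I^x_{\rm vac}\rangle=-\frac{2\Delta}{\mu}\Big[2\kappa^2+\frac12+\frac{\kappa^2(2\kappa^2+1)^2}{S}\Big], \tag{10}
$$

where

$$
S=2\kappa\sqrt{\kappa^2+\Delta^2(\kappa^2+1)^2},\qquad \mu=(\kappa^2+1)(\kappa^2+\Delta^2)+\tfrac12+S .
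$$

At $\Delta=1$, the main case studied in Ref. [5], these formulas give:

| State | $\mathcal I^z_{\mathbb Z_2}$ | $\mathcal I^x_{\mathbb Z_2}$ | $\mathcal I^x_{\rm vac}$ |
|---|---|---|---|
| $\Phi$ | $5/3$ | $2/3$ | $2/3$ |
| $\Psi(1)$ | $1.52$ | $0.63$ | $0.63$ |
| $V$ | $0$ | $0$ | $-1.03$ |
| ETH | $0$ | $0$ | $0$ |

The memory also extends to nonstationary initial states. If $|\langle\Phi|\psi(0)\rangle|^2=f$, then at every time

$$
\langle\mathcal I^z_{\mathbb Z_2}\rangle_t\ \ge\ f\,\frac{1+4\Delta^2}{1+2\Delta^2}-2(1-f)-\frac1{\sqrt{2L}} . \tag{11}
$$

For example, take $\Delta=1$ and replace one dimer of $|\Phi\rangle$ by $|11\rangle$. Then $f=2/3$, and the imbalance never falls below $4/9-(2L)^{-1/2}$.

One can also let $\eta$ vary along the ladder as $\eta_j=\eta(j/L)$, where $\eta(\cdot)$ is real, smooth and periodic. The normalized state then obeys

$$
\big\|\,|\Psi(t)\rangle-|\Psi(0)\rangle\big\|\le |t|\,\max|\eta'|/\sqrt L . \tag{12}
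$$

Its local imbalances follow Eq. (9) with the local value of $\eta$, so a whole spatial profile is frozen for $t\ll\sqrt L$. These states are asymptotic QMBS in the sense of Ref. [13].

**Fidelity dynamics:–** On an open ladder, replace the trace in Eq. (7) by $u^{T}M^{s_1}\cdots M^{s_{L/2}}v$, and call the result $|V_{u,v}\rangle$. Then

$$
e^{-iHt}|V_{u,v}\rangle=|V_{u(t),v(t)}\rangle,\qquad u(t)=e^{i\kappa\tau t}u,\quad v(t)=e^{-i\kappa\tau t}v . \tag{13}
$$

As in the PXP chain [8], the boundary vectors produce four exact eigenstates. Here their energies are $0$, $0$ and $\pm\sqrt{4\Delta^2+2}$ at every even length.

A quench from any $|V_{u,v}\rangle$ revives with unit fidelity at all multiples of $\pi/\kappa$. The motion is located at the edges. For $u=(1,0)$ and $L\to\infty$, the difference $\langle n_{1,1}-n_{1,2}\rangle$ oscillates as $\cos2\kappa t$ with nonzero amplitude. Meanwhile $\langle\mathcal I^x_{\rm vac}\rangle_t$ equals Eq. (10) up to $O(1/L)$, uniformly in time.

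We next turn to the bare Néel state on the periodic ladder. Its overlap with $|\Phi\rangle$ gives, for all $t$,

$$
|\langle\mathbb Z_2|\psi(t)\rangle|^2\ge1-\frac{2L}{1+2\Delta^2},\qquad
\langle\mathcal I^z_{\mathbb Z_2}\rangle_t\ge2-\frac{8L}{1+2\Delta^2}. \tag{14}
$$

In the other direction, let $P_E$ project onto the full eigenspace at energy $E$, and let $|\psi\rangle$ be $|\mathbb Z_2\rangle$ or $|{\rm vac}\rangle$. There is an absolute constant $C$ such that, for all $E$,

$$
\langle\psi|P_E|\psi\rangle\le C\sqrt{(1+\Delta^2)/L}. \tag{15}
$$

The factor $L^{-1/2}$ is known from Berry–Esseen bounds for product states [14]. The SI gives a direct proof that tracks the dependence on $\Delta$. Our $C$ is large, so the bound does not constrain sizes accessible to ED.

The infinite-time average of an imbalance is $\overline{\mathcal I}=\sum_E\langle\psi|P_E\mathcal IP_E|\psi\rangle$. By Eq. (15), the zero-mode term vanishes as $L\to\infty$ for all three imbalances.

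Leg exchange commutes with $H$ and reverses both Néel imbalances. A level can therefore contribute to them only if it contains both leg parities. Let $m$ be the number of nonzero levels with such a degeneracy in the momentum sector of $|\mathbb Z_2\rangle$. Then

$$
\big|\overline{\mathcal I^{\,z,x}_{\mathbb Z_2}}\big|\le2C\,(1+m)\sqrt{(1+\Delta^2)/L}. \tag{16}
$$

Ref. [5] finds that only zero modes contribute at the sizes it studies. Unless the number of accidental degeneracies grows at least as $\sqrt L$, the bare Néel imbalance must therefore vanish in the thermodynamic limit. At large $\Delta$, Eqs. (14) and (15) fix the crossover length of its zero-mode part to be of order $\Delta^2$.

**Additional anomalous zero modes:–** Let $\mathcal N_0$ be the number of independent states annihilated by both terms of Eq. (1). Ivanov and Motrunich [11] built zero modes of the first term by perfectly correlating pairs of sites. Such a state is also annihilated by the second term when every pair joins rungs of opposite parity. The following pairings have this property:

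1. The $L/2$ reflections $(j,a)\leftrightarrow(2k+1-j,\bar a)$, where $\bar a$ is the other leg.
2. When $L/2$ is odd, the two antipodal pairings $(j,a)\leftrightarrow(j+L/2,a)$ and $(j,a)\leftrightarrow(j+L/2,\bar a)$.
3. The two diagonal pairings $(j,1)\leftrightarrow(j\pm1,2)$, one of which gives $|\Psi(0)\rangle$.

The first two types appear in Ref. [11] for the undetuned ladder, but the third is not among the ladder states listed there. For all even $L\ge8$ these states are linearly independent, so

$$
\mathcal N_0\ge\begin{cases}L/2+2,& L/2\text{ even},\\ L/2+4,& L/2\text{ odd}.\end{cases} \tag{17}
$$

This answers the existence question of Ref. [5]. Including the two smaller sizes treated in the SI, the comparison with ED is:

| $N$ | 8 | 12 | 16 | 20 | 24 |
|---|---|---|---|---|---|
| Lower bound | 3 | 6 | 6 | 9 | 8 |
| ED count [5] | 3 | 6 | 8 | 9 | 8 |

Our states thus exhaust the observed modes, except for two at $N=16$.

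**Conclusions and outlook:–** The staggered Rydberg ladder violates strong ETH at every $\Delta$. It has explicit infinite-temperature eigenstates whose imbalances remain finite at infinite size. These states give rigorous all-time bounds for nonstationary quenches, and exact revivals on open ladders. The zero-mode imbalance of the bare Néel state, in contrast, disappears with increasing length.

Three questions remain. We have not excluded the accidental degeneracies counted by $m$. We have not determined the infinite-size imbalance of the bare vacuum, to which nondegenerate levels also contribute. Finally, the ED counts suggest that Eq. (17) is an equality for $L\ge10$, but we have proved only the lower bound.

---

# Supplementary Information

## S1. Zero modes connected to the Néel state

### A. Eigenvalue equation

The neighbors of $x_j$ are $x_{j-1},y_{j-1},x_{j+1}$. Those of $y_j$ are $y_{j-1},x_{j+1},y_{j+1}$. Only consecutive pairs are linked, so every term of Eq. (3) obeys the blockade. Moreover, any excitation in pair $j-1$ blocks $x_j$, and any excitation in pair $j+1$ blocks $y_j$.

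Since $\sum_j(-1)^j=0$, we can write $H=-\sum_jh_j$ with

$$
h_j=\tilde\sigma^x_{x_j}+\tilde\sigma^x_{y_j}+2\delta_j(n_{x_j}-n_{y_j}),\qquad\delta_j=(-1)^j\Delta .
$$

In this subsection we allow arbitrary real $\delta_j$ and site-dependent $\eta_j$. We take

$$
|\varphi_j\rangle=\eta_j(|01\rangle-|10\rangle)-\gamma_j|11\rangle,\qquad\gamma_j=1-2\delta_j\eta_j .
$$

Define

$$
|\chi_j\rangle=|00\rangle_{j-1}|10\rangle_j|01\rangle_{j+1}|00\rangle_{j+2}\otimes|{\rm rest}\rangle ,
$$

where $|{\rm rest}\rangle$ is the hard-core sum on the remaining open chain of $L-4$ pairs. To evaluate $h_j|\Psi\rangle$, sort the sets $\mathcal S$ by whether they contain $j-1$ and $j+1$.

(i) *Neither belongs to $\mathcal S$.* The terms with and without $j$ combine into $|00\rangle+|\varphi_j\rangle$, and both spins flip freely. After applying $h_j$, the amplitudes of $|00\rangle$ and $|11\rangle$ are both $\eta_j-\eta_j=0$. Those of $|10\rangle$ and $|01\rangle$ are both $1-\gamma_j-2\delta_j\eta_j=0$.

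(ii) *Both belong to $\mathcal S$.* Pair $j$ is empty and both its spins are blocked. The contribution is zero.

(iii) *Only $j-1$ belongs to $\mathcal S$.* Pair $j$ is empty and $x_j$ is blocked. The spin $y_j$ flips only if pair $j-1$ is in $|10\rangle$. The contribution is $-\eta_{j-1}|\chi_{j-1}\rangle$.

(iv) *Only $j+1$ belongs to $\mathcal S$.* Pair $j$ is empty and $y_j$ is blocked. The spin $x_j$ flips only if pair $j+1$ is in $|01\rangle$. The contribution is $\eta_{j+1}|\chi_j\rangle$.

Summing over $j$ gives

$$
H|\Psi\rangle=\sum_j(\eta_j-\eta_{j+1})\,|\chi_j\rangle . \tag{S1}
$$

For constant $\eta$ this proves Eq. (4), and its extension to arbitrary $\delta_j$.

For $|\Phi\rangle$, case (ii) applies to every even $j$. For odd $j$, both spins are free and the dimer is proportional to $\partial_\eta|\varphi_j\rangle$. This vector is annihilated by $h_j$, as follows by differentiating case (i). Hence $H|\Phi\rangle=0$.

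The state $|\Psi(\eta)\rangle$ is a polynomial in $\eta$, so each coefficient is a zero mode. For $0\le k\le L/2$, the coefficient of $\eta^k$ contains configurations with $k$ singly excited pairs, and none with more. These $L/2+1$ coefficients are therefore linearly independent.

### B. Imbalances

Let $\eta$ be real, and use the labels $+$ and $-$ for odd and even $j$. Then

$$
\gamma_\pm=1\pm2\Delta\eta,\qquad z_\pm\equiv\langle\varphi_j|\varphi_j\rangle=2\eta^2+\gamma_\pm^2 .
$$

Different sets $\mathcal S$ give orthogonal states, so the norm is a hard-core partition function:

$$
\langle\Psi|\Psi\rangle={\rm Tr}\left[\begin{pmatrix}1&z_+\\1&0\end{pmatrix}\begin{pmatrix}1&z_-\\1&0\end{pmatrix}\right]^{L/2}.
$$

The eigenvalues of the matrix product solve $\lambda^2-(1+z_++z_-)\lambda+z_+z_-=0$. We have

$$
z_+-z_-=8\Delta\eta,\qquad z_++z_-=2+4\eta^2(1+2\Delta^2).
$$

The discriminant is thus $R^2$, and the larger root is the $\lambda$ of the main text. In particular $\lambda>\eta^2$.

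Let $q_j$ be the probability that pairs $j-1$, $j$ and $j+1$ are all empty. It equals $\partial\ln\langle\Psi|\Psi\rangle/\partial z_j$. As $L\to\infty$,

$$
q_\pm=\frac{\partial\ln\lambda}{\partial z_\pm}=\frac{\lambda-z_\mp}{\lambda R}.
$$

It follows that

$$
q_+-q_-=\frac{8\Delta\eta}{\lambda R},\qquad q_++q_-=\frac{R+1}{\lambda R},\qquad z_+q_+-z_-q_-=\frac{8\Delta\eta}{R}. \tag{S2}
$$

Only case (i) contributes to the transverse magnetization, because $\langle\Psi|\chi_j\rangle=0$. Evaluating the local operators in $|00\rangle+|\varphi_j\rangle$ gives

$$
\langle n_{x_j}+n_{y_j}\rangle=2q_j(z_j-\eta^2),\qquad
\langle\tilde\sigma^x_{y_j}\rangle=-\langle\tilde\sigma^x_{x_j}\rangle=2\eta q_j(1+\gamma_j).
$$

Inserting these in Eq. (2), we find

$$
\begin{aligned}
\langle\mathcal I^z_{\mathbb Z_2}\rangle&=2(z_+q_+-z_-q_-)-2\eta^2(q_+-q_-),\\
\langle\mathcal I^x_{\mathbb Z_2}\rangle&=4\eta\,[(q_++q_-)+\Delta\eta\,(q_+-q_-)],\\
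\langle\mathcal I^x_{\rm vac}\rangle&=4\eta\,[(q_+-q_-)+\Delta\eta\,(q_++q_-)].
\end{aligned}
$$

Together with Eq. (S2), this is Eq. (9).

In $|\Phi\rangle$, each dimer has

$$
\langle n_x+n_y\rangle=\frac{1+4\Delta^2}{1+2\Delta^2},\qquad \langle\tilde\sigma^x_y\rangle=-\langle\tilde\sigma^x_x\rangle=\frac{2\Delta}{1+2\Delta^2}.
$$

The remaining sites are empty and blocked. This gives Eq. (8).

## S2. Zero mode connected to the vacuum

### A. Eigenvalue equation

Excitations on adjacent rungs violate the blockade exactly when their colors differ. The matrices $M^{r_c}$ and $M^{d_c}$ end in $e_c$, while $M^{l_c}$ and $M^{d_c}$ begin with $e_c$. Since $e_1e_2=e_2e_1=0$, the MPS obeys the blockade between plaquettes.

Let $g_k$ be minus the Hamiltonian of the isolated plaquette $k$, and let $\Pi$ project onto the blockaded space. On that space, $H=-\Pi\sum_kg_k$. The operator $g_k$ replaces the $k$-th matrix $M^s$ by $F^s$, where

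$$
\begin{aligned}
F^{o}&=\textstyle\sum_c(M^{l_c}+M^{r_c}), & F^{d_c}&=M^{l_c}+M^{r_c},\\
F^{l_c}&=M^o+M^{d_c}-2\Delta M^{l_c}, & F^{r_c}&=M^o+M^{d_c}+2\Delta M^{r_c}.
\end{aligned}
$$

We claim that, for all seven states $s$,

$$
F^s=[\kappa\tau,M^s]. \tag{S3}
$$

Two identities are needed. The first is $\tau e_c+e_c\tau=\tau$. The second is $2\kappa\tau G=1+2\Delta G$, which is equivalent to $\kappa^2=\Delta^2+\frac12$. They give

$$
\begin{aligned}
[\kappa\tau,M^o]&=0=G-G=F^o,\\
[\kappa\tau,M^{d_c}]&=[e_c,G]=F^{d_c},\\
[\kappa\tau,M^{l_c}]&=\kappa(\tau-2e_c\tau)G=\kappa\tau G-e_c(1+2\Delta G)=F^{l_c},\\
[\kappa\tau,M^{r_c}]&=\kappa G(\tau-2\tau e_c)=\kappa\tau G-(1+2\Delta G)e_c=F^{r_c}.
\end{aligned}
$$

The sum over $k$ now telescopes to $[\kappa\tau,M^{s_1}\cdots M^{s_{L/2}}]$. Its trace vanishes, which proves Eq. (7).

For open boundaries the same sum gives

$$
H|V_{u,v}\rangle=\kappa\big(|V_{u,\tau v}\rangle-|V_{\tau u,v}\rangle\big),
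$$

which integrates to Eq. (13). Products of $L/2$ matrices $M^s$ span all $2\times2$ matrices, since they include $e_c$ and $e_cG$ up to sign. Choosing $u$ and $v$ among the eigenvectors of $\tau$ therefore gives four independent eigenstates, with energies $0,0,\pm2\kappa$.

### B. Transfer matrix and imbalance

Let $\mathcal D(\rho)=\sum_ce_c\rho e_c$. The transfer map is

$$
\mathcal E(\rho)=\sum_sM^s\rho M^{sT}=\kappa^2\tau G\rho G\tau+\mathcal D(G\rho G)+G\mathcal D(\rho)G+\mathcal D(\rho).
$$

It is self-adjoint in the trace inner product. Write $G^2=p+q\tau$, with $p=\kappa^2+\Delta^2$ and $q=2\kappa\Delta$.

The two Pauli matrices that anticommute with $\tau$ are eigenvectors of $\mathcal E$, with eigenvalue $\kappa^2/2$. In the basis $\{1,\tau\}$, the remaining block is

$$
\begin{pmatrix}(\kappa^2+2)p+1&(\kappa^2+1)q\\(\kappa^2+1)q&\kappa^2p\end{pmatrix}.
$$

Since $p+\frac12=2\kappa^2$, its eigenvalues are $(\kappa^2+1)p+\frac12\pm S$. The larger one is $\mu$, and it strictly exceeds the other three eigenvalues of $\mathcal E$ in modulus. Its eigenvector is the positive definite matrix

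$$
\rho=\cos\theta+\tau\sin\theta,\qquad\cos2\theta=\frac{2\kappa^2}{S},\qquad\sin2\theta=\frac{(\kappa^2+1)q}{S}.
$$

Bulk expectation values on one plaquette are therefore

$$
\big\langle\,|s'\rangle\langle s|\,\big\rangle=\frac{{\rm Tr}(\rho M^s\rho M^{s'T})}{2\mu}.
$$

Let $X_l$ and $X_r$ be the sums of $\tilde\sigma^x$ on the left and right rung of a plaquette. The operator $X_l$ couples $o\leftrightarrow l_c$ and $r_c\leftrightarrow d_c$. The operator $X_r$ couples $o\leftrightarrow r_c$ and $l_c\leftrightarrow d_c$. Summing over $c$ gives

$$
\begin{aligned}
\langle X_l\rangle=-\langle X_r\rangle
&=\frac1\mu\Big[\kappa\,{\rm Tr}(\rho^2\tau G^2)+\cos\theta\,{\rm Tr}(\rho G)\Big]\\
&=\frac2\mu\Big[\kappa q+\frac\Delta2+\frac\Delta2\cos2\theta+2\kappa^3\sin2\theta\Big].
\end{aligned}
$$

Since $\langle\mathcal I^x_{\rm vac}\rangle=\frac12\langle X_r-X_l\rangle$, substituting for $\theta$ yields Eq. (10).

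Because $\rho$ is positive definite, every boundary vector overlaps it. Boundary corrections thus decay exponentially into the bulk, uniformly in unit vectors $u$ and $v$. This proves the $O(1/L)$ statement for open ladders.

For $u=(1,0)$ and $L\to\infty$, the same contraction on the first plaquette gives

$$
\langle n_{1,1}-n_{1,2}\rangle_t=\frac{p+1+q\tan\theta}{\mu}\,\cos2\kappa t .
$$

Finally, $M^o$ has the positive eigenvalues $\kappa(\kappa\pm\Delta)$, and $\langle V|V\rangle\le4\mu^{L/2}$. Hence

$$
\frac{|\langle{\rm vac}|V\rangle|^2}{\langle V|V\rangle}\ge\frac14\Big[\frac{\kappa^2(\kappa+\Delta)^2}{\mu}\Big]^{L/2}.
$$

At large $\Delta$, $M^o$ is of order $\Delta^2$ and the other matrices are at most of order $\Delta$. The normalized state therefore tends to $|{\rm vac}\rangle$ at fixed $L$.

## S3. Bounds on the dynamics

### A. Persistence of imbalance

*Equation (11).* Up to a phase, $|\psi(t)\rangle=\sqrt f\,|\Phi\rangle+\sqrt{1-f}\,|\psi_\perp(t)\rangle$, with $|\psi_\perp(t)\rangle$ orthogonal to $|\Phi\rangle$ at all times. The two diagonal terms give the first two terms of Eq. (11).

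In $|\Phi\rangle$, the imbalance $\mathcal I^z_{\mathbb Z_2}$ is $2/L$ times a sum of $L/2$ independent variables with values in $\{1,2\}$. Its variance is thus at most $1/(2L)$. The cross term is then at most $2\sqrt{f(1-f)}\,(2L)^{-1/2}\le(2L)^{-1/2}$ in modulus.

*Equation (12).* The states $|\chi_j\rangle$ are mutually orthogonal, because each has consecutive occupied pairs only at $(j,j+1)$. They also satisfy $\|\chi_j\|\le\|\Psi\|$. Equation (S1) gives

$$
\frac{\|H\Psi\|^2}{\|\Psi\|^2}\le\sum_j|\eta_j-\eta_{j+1}|^2\le\frac{\max|\eta'|^2}{L}.
$$

Equation (12) follows from $\|(e^{-iHt}-1)\Psi\|\le|t|\,\|H\Psi\|$.

The fugacities $z_j$ lie in a compact subset of $(0,\infty)$, so the two-step transfer matrices are uniformly positive. The dependence of $q_j$ on distant fugacities thus decays exponentially. Hence $q_j$ approaches its homogeneous value at $\eta(j/L)$ as $L\to\infty$.

*Equation (14).* For the Néel state,

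$$
f=\Big(\frac{2\Delta^2}{1+2\Delta^2}\Big)^{L/2}\ge1-\frac{L}{2+4\Delta^2}.
$$

The return amplitude has modulus at least $2f-1$, so the fidelity satisfies $\mathcal F\ge1-4(1-f)$. The Néel state is an eigenvector of $\mathcal I^z_{\mathbb Z_2}$ with eigenvalue 2, and all other eigenvalues are at least $-2$. Thus $\langle\mathcal I^z_{\mathbb Z_2}\rangle_t\ge4\mathcal F-2$.

### B. Weight on a single level

We first bound $A(t)=\langle\psi|e^{-iHt}|\psi\rangle$ at short times.

Expand $A(t)$ in the Dyson series for the flip terms, in the interaction picture of the detuning. Each flip operator has norm 1, and operators on nonadjacent sites commute. Since $|\psi\rangle$ is a Fock state, the sum of all terms that flip a given set of sites factorizes over the connected components of that set. Therefore

$$
A(t)=\sum_{\{\Gamma\}}\prod_\Gamma\zeta_\Gamma .
$$

The sum runs over families of connected sets $\Gamma$ that neither overlap nor neighbor one another. Each site of $\Gamma$ must be flipped a positive even number of times. Summing over these numbers gives

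$$
|\zeta_\Gamma|\le\epsilon^{|\Gamma|},\qquad\epsilon=\cosh t-1 .
$$

We use the Kotecký–Preiss theorem [15] in the following form. Suppose that for every $\Gamma$,

$$
\sum_{\Gamma'\text{ incompatible with }\Gamma}|\zeta_{\Gamma'}|\,e^{|\Gamma'|}\le|\Gamma| .
$$

Then the partition function is nonzero, and the cluster expansion of its logarithm converges absolutely. Moreover, the clusters incompatible with $\Gamma$ have total absolute weight at most $|\Gamma|$. Applying the last statement to all single sites bounds the logarithm by $N$ in modulus.

The ladder has degree 3, so at most $9^k$ connected sets of size $k$ contain a given site. An incompatible set must contain one of at most $4|\Gamma|$ sites. The hypothesis therefore holds whenever $|\zeta_\Gamma|\le\epsilon_0^{|\Gamma|}$, with $\epsilon_0=1/(45e)$.

Now replace $\zeta_\Gamma$ by $\xi^{|\Gamma|}\zeta_\Gamma$. The logarithm is analytic and bounded by $N$ for $|\xi|<\epsilon_0/\epsilon$. It vanishes at $\xi=0$, and its linear coefficient is the sum $\sum_v\zeta_{\{v\}}$ over sites. For $\epsilon\le\epsilon_0/2$, Cauchy's estimate gives

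$$
\Big|\ln A-\sum_v\zeta_{\{v\}}\Big|\le2N(\epsilon/\epsilon_0)^2 . \tag{S4}
$$

A site that is blocked in $|\psi\rangle$ has $\zeta_{\{v\}}=0$. For a flippable site, $1+\zeta_{\{v\}}$ is a single-spin return amplitude up to a phase, so

$$
|1+\zeta_{\{v\}}|^2=1-\frac{\sin^2\Omega t}{\Omega^2},\qquad\Omega=\sqrt{1+\Delta^2}.
$$

Hence ${\rm Re}\,\zeta_{\{v\}}\le-2t^2/\pi^2$ for $|t|\le\pi/(2\Omega)$. Both initial states have at least $L$ flippable sites.

Take $|t|\le t_0\equiv\epsilon_0/(2\pi\Omega)$. Then $\epsilon\le t^2\le\epsilon_0/2$, and Eq. (S4) yields

$$
\ln|A(t)|\le-\frac{2Lt^2}{\pi^2}+\frac{4Lt^4}{\epsilon_0^2}\le-\frac{Lt^2}{\pi^2}.
$$

The triangular window has a nonnegative Fourier transform. Consequently,

$$
\langle\psi|P_E|\psi\rangle\le\frac1{t_0}\int_{-t_0}^{t_0}\Big(1-\frac{|t|}{t_0}\Big)e^{iEt}A(t)\,dt\le\frac{\pi^{3/2}}{t_0\sqrt L}.
$$

This is Eq. (15), with $C=2\pi^{5/2}/\epsilon_0$. Equation (16) follows from $|\langle\psi|P_E\mathcal IP_E|\psi\rangle|\le2\langle\psi|P_E|\psi\rangle$.

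## S4. Simultaneous zero modes

We recall the argument of Ref. [11]. Partition the sites into pairs of nonadjacent sites. Assume that the two members of each pair neighbor the same collection of pairs. Define

$$
|\Lambda\rangle=\sum_{\mathcal S}(-1)^{|\mathcal S|}\bigotimes_{j\in\mathcal S}|11\rangle\bigotimes_{j\notin\mathcal S}|00\rangle ,
$$

where $\mathcal S$ runs over sets of mutually nonadjacent pairs.

Fix one pair. If a neighboring pair is occupied, both of its sites are blocked. Otherwise it appears as $|00\rangle-|11\rangle$, which the sum of its two flip operators annihilates. Thus $\sum\tilde\sigma^x|\Lambda\rangle=0$. If every pair joins rungs of opposite parity, the staggered term also vanishes on each configuration.

The reflections and antipodal maps are graph automorphisms that move each site to a nonadjacent one, so they satisfy the assumption. For the diagonal pairings, both members of pair $j$ neighbor exactly the pairs $j\pm1$.

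To check independence, consider the two-excitation components of these states, which are precisely their pairs. For $L\ge8$, the configuration $\{(j,1),(j+3,2)\}$ belongs to exactly one reflection and to none of the other pairings. Every reflection contains such a configuration. The reflection coefficients in any linear relation therefore vanish. The remaining pairings share no pair, so their coefficients vanish too. This proves Eq. (17).

For $L=4$ and $L=6$ there are 4 and 7 pairings, respectively. Each pair joining opposite legs belongs to exactly one reflection and one other pairing. The two-excitation components then force all reflection coefficients to be equal, and they fix the remaining coefficients. At most one linear relation is possible, so $\mathcal N_0\ge3$ for $L=4$ and $\mathcal N_0\ge6$ for $L=6$.
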